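\documentclass[10pt,a4paper,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[itemize]{noitemsep,topsep=1pt,leftmargin=22pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fK}{\mathsf{K}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\fSO}{\mathsf{SO}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cY}{\mathcal{Y}}
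\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}

\title{Asymptotic solitons of collapsed ancient solutions \\ of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Type I ancient Ricci flows on closed, simply connected manifolds, with no assumption of non-collapsing, homogeneity or curvature sign. If the rescaled metrics converge in the Gromov-Hausdorff topology, or if the manifold is a rational homology sphere, we show that every blow-down is a gradient shrinking soliton transverse to a locally free $\bR^k$-action, and that the volume grows like $|t|^{(n-k)/2}$. Conversely, every such soliton is the backward limit of a Type I ancient solution. For an arbitrary solution, an asymptotic soliton exists unless a limit space has a homeomorphism which acts on its second cohomology with exponential growth.
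\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected manifold of dimension $n\geq3$. A solution to the Ricci flow
$$
\tfrac{\partial}{\partial t}g(t)=-2\Ric(g(t))
$$
is {\it ancient} if it exists on an interval $(-\infty,t_0]$, where we take $t_0<0$. It is of {\it Type I} if, in addition, $|t|\,|\Rm(g(t))|$ is bounded. The rescaled metrics $|t|^{-1}g(t)$ then have bounded curvature and diameter, and the solution is {\it collapsed} if their volumes are not bounded away from zero.

The first question about an ancient solution is what it looks like as $t\to-\infty$. For non-collapsed Type I solutions, Perelman's monotonicity formulas \cite{Per} show that the blow-downs are gradient shrinking solitons \cite{Na,CZ}. This is the starting point of the classification results (see {\it e.g.\ }\cite{Li}). On a collapsed solution the entropy diverges, and the argument gives no information. \smallskip

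What is known in the collapsed case comes mostly from situations where the flow is an ODE. Examples on torus bundles over products of K\"ahler-Einstein manifolds were found in \cite{BKN,LW}. Homogeneous ancient solutions are always of Type I \cite{BLS}, and Pediconi and Sbiti \cite{PS} constructed collapsed ones out of every invariant Einstein metric on the base of a maximal homogeneous torus bundle. A partial converse was obtained in \cite{KPS}. Recently, Krishnan and Pediconi \cite{KP} observed that no theorem on asymptotic solitons was available for collapsed ancient solutions. They proved that every compact homogeneous one has a blow-down sequence converging to a shrinking soliton. \smallskip

In this paper we remove homogeneity from both the existence theorem and its converse. The limits are no longer Einstein, nor do they live on the base of a bundle, so we first describe them. A {\it toral foliation} $(\fT,\ga)$ of dimension $k\geq0$ consists of a torus $\fT$ acting effectively on $M$ and a $k$-dimensional subspace $\ga\subset\Lie(\fT)$ which acts locally freely and generates a dense subgroup. A {\it transverse metric} is a $\fT$-invariant, non-negative, symmetric $2$-tensor $\bar g$ whose kernel is the distribution spanned by $\ga$. It induces Riemannian metrics on the local leaf spaces, and a distance on the {\it base} $M/\fT$. We call it a {\it transverse shrinker} if, on the local leaf spaces,
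$$
\Ric(\bar g)+\Hess\bar f=\tfrac12\bar g
$$
for some $\fT$-invariant function $\bar f$. Every $\fT$-invariant Riemannian metric $g$ induces the transverse metric $g^\perp(v,v)\coloneqq\min_{X\in\ga}|v+X|_g^2$. We can now state our main theorem.

\begin{thmint}\label{main-A}
Let $g(t)$ be a Type I ancient solution on a closed, simply connected manifold $M^n$. Assume that at least one of the following holds:
\begin{itemize}
\item[a)] $(M,|t|^{-1}g(t))$ converges in the Gromov-Hausdorff topology as $t\to-\infty$;
\item[b)] $M$ is a rational homology sphere;
\item[c)] a compact, connected, semisimple Lie group acts isometrically with cohomogeneity at most one.
\end{itemize}
Then there is a toral foliation $(\fT,\ga)$ of some dimension $k\geq0$, with $\fT$ acting isometrically, such that:
\begin{itemize}
\item[i)] as $t\to-\infty$, the restriction $g(t)|_{\ga}$ converges uniformly to a constant inner product on $\ga$, and the $\fT$-orbits have diameter $o(|t|^{1/2})$;
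\item[ii)] $C^{-1}|t|^{\frac{n-k}2}\leq\vol(M,g(t))\leq C|t|^{\frac{n-k}2}$ for some $C>0$;
\item[iii)] every sequence $t_i\to-\infty$ has a subsequence along which $|t_i|^{-1}g(t_i)^\perp$ converges smoothly, up to $\fT$-equivariant diffeomorphisms, to a transverse shrinker.
\end{itemize}
\end{thmint}

The limit in a) may be singular, and $\fT$ may have dimension larger than $k$. By ii), the solution is collapsed exactly when $k\geq1$, and the rate of collapse is quantized. Our second theorem says that all transverse shrinkers occur.

\begin{thmint}\label{main-B}
Let $\bar g$ be a transverse shrinker for a toral foliation $(\fT,\ga)$ on a closed manifold $M$. For every inner product $\gamma_0$ on $\ga$ there is a $\fT$-invariant Type I ancient solution $g(t)$ on $M$ such that, as $t\to-\infty$, $g(t)|_{\ga}\to\gamma_0$ and $|t|^{-1}g(t)^\perp\to\bar g$ smoothly, up to $\fT$-equivariant diffeomorphisms. Moreover, $(M,|t|^{-1}g(t))$ converges to the base $(M/\fT,\bar g)$ in the Gromov-Hausdorff topology.
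\end{thmint}

This applies to every principal torus bundle over any compact gradient shrinking soliton, and so over any compact Einstein manifold of positive scalar curvature. It also applies to the Reeb foliation of any closed Sasaki-Einstein manifold, regular or not. The two theorems have the following consequences.

\begin{corint}\label{main-C}\hfill\par
\begin{itemize}
\item[a)] Let $M$ be closed and simply connected. A compact metric space is the limit of $(M,|t|^{-1}g(t))$, for some Type I ancient solution $g(t)$, if and only if it is the base of a transverse shrinker on $M$.
\item[b)] Every collapsed Type I ancient solution on a sphere $S^n$ has volume comparable to $|t|^{\frac{n-1}2}$, and all its blow-downs are shrinkers transverse to the flow of one nowhere vanishing Killing field.
\end{itemize}
\end{corint}

With none of the hypotheses a), b), c), we can still locate the only possible obstruction. In the spirit of \cite{KP}, we say that $g(t)$ {\it has an asymptotic soliton} if there is a sequence $t_i\to-\infty$ with the following property. For any $\lambda>0$ and any base points, every smooth limit of the metrics $|\lambda t_i|^{-1}g(\lambda t_i)$, pulled back by the exponential map to tangent balls of a fixed small radius, is a gradient shrinking soliton.

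\begin{thmint}\label{main-D}
Let $g(t)$ be a Type I ancient solution on a closed, simply connected manifold $M$, and let $\fG$ be a compact, connected, semisimple group of isometries, possibly trivial. If $g(t)$ has no asymptotic soliton, then some Gromov-Hausdorff limit point $Z$ of the orbit spaces $(M/\fG,|t|^{-1}g(t))$ has a homeomorphism acting on $H^2(Z;\bR)$ with an eigenvalue of modulus greater than one. Such a space has $\dim Z\geq4$ and $b_2(Z)\geq2$.
\end{thmint}

For instance, an asymptotic soliton exists whenever $\fG$ has cohomogeneity at most three. Cohomogeneity zero is the simply connected case of \cite[Thm.\ A]{KP}. We do not know whether the exceptional case of Theorem \ref{main-D} ever occurs, so the existence of an asymptotic soliton in complete generality remains open. We also do not address uniqueness of the limit in Theorem \ref{main-A} iii), nor infinite fundamental groups. \smallskip

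Let us outline the proof of Theorem \ref{main-A}. By \cite{CFG}, a sufficiently collapsed metric is nearly invariant under a torus $\fT$, which acts freely on the frame bundle. The curvature of the resulting torus bundle defines a norm on $\Lie(\fT)^*$, which we call the {\it period norm}. We play the maximum principle for Killing fields against the one for $1$-forms. This shows that, as long as the period norm is bounded, the length of a direction in $\fT$ can only grow like $1$ or like $|t|^{1/2}$. The directions of the first kind account for the whole divergence of the entropy, and so its transverse dissipation is integrable. A topological argument bounds the period norm under each of the three hypotheses.

Several ingredients have precedents. Entropy functionals adapted to abelian symmetries appear in \cite{Lo,KPS}, and the maximum principle for closed $1$-forms in \cite{IK}. The role of second cohomology in collapse, and the stability of the torus along a convergent path of metrics, go back to \cite{PT,PRT}. The proof of Theorem \ref{main-B} follows the idea of \cite{PS} of regarding the collapsed limit as a fixed point of an extended flow. \smallskip

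Section \ref{sect:prel} collects the facts on collapse that we need, and Section \ref{sect:period} contains the main estimates. Theorem \ref{main-A} is proved in Section \ref{sect:A}, Theorem \ref{main-B} and Corollary \ref{main-C} in Section \ref{sect:B}, and Theorem \ref{main-D} in Section \ref{sect:D}.

\section{Preliminaries on collapsed Type I solutions}\label{sect:prel}

Outside Section \ref{sect:B}, $M$ is simply connected and $g(t)$ is a Type I ancient solution, which we may assume to be defined for $t\leq-1$. Its isometry group does not depend on $t$ \cite{Ko}. We fix a compact, connected, semisimple group $\fG$ of isometries, trivial in cases a) and b) of Theorem \ref{main-A}, and we set $\fK\coloneqq\fG\times\fSO(n)$. All tori act effectively on $M$ and commute with $\fG$. Cohomology has real coefficients.

\subsection{Regular families of metrics}\hfill\par

For $\s\geq0$ we set $g_\s\coloneqq e^{-\s}g(-e^\s)$. These metrics solve the {\it normalized flow}
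$$
\tfrac{\partial}{\partial\s}g_\s=2\Ric(g_\s)-g_\s\,\,,
$$
which is well posed in the direction of decreasing $\s$.

A family of closed Riemannian manifolds of a given dimension is {\it regular} if the diameter and each $|\nabla^l\Rm|$ are uniformly bounded. The family $\{g_\s\}$ is regular, by Shi's estimates and \cite[Thm.\ 17.2]{Ha}. On a regular family, local elliptic and parabolic estimates in H\"older norms are uniform, as one sees by lifting to tangent balls of a fixed radius. We write $C$, $C_l$ for constants that are uniform over the family at hand, and $A\asymp B$ for $C^{-1}B\leq A\leq CB$.

We will use a theorem of Ebin \cite{Eb}: if $h_i\to h$ smoothly on a closed manifold, then there are diffeomorphisms $\varphi_i\to\mathrm{Id}$ with $\Isom(\varphi_i^*h_i)\subset\Isom(h)$ for large $i$.

\begin{lemma}\label{lem:compact}
Consider a regular family of manifolds $(Y,h)$ with volumes bounded away from zero.
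\begin{itemize}
\item[i)] There is $\delta>0$ such that every non-trivial group of isometries of a member of the family has an orbit of diameter greater than $\delta$.
\item[ii)] If the members carry isometric $\fK$-actions, then every sequence subconverges smoothly, up to $\fK$-equivariant diffeomorphisms, to a Riemannian $\fK$-manifold.
\end{itemize}
\end{lemma}

\begin{proof}
By Cheeger-Gromov compactness and Ebin's theorem, any sequence has a subsequence of the form $h_i\to h$ on a fixed manifold, with $\Isom(h_i)\subset\Isom(h)$. Now i) holds because $\Isom(h)$ has no small subgroups. Since $\fK$ is semisimple, there are only finitely many conjugacy classes of homomorphisms $\fK\to\Isom(h)$, which gives ii).
\end{proof}

\subsection{Torus actions and frame bundles}\hfill\par

Let $p\colon P\to M$ be the oriented orthonormal frame bundle of a metric $g$, with its canonical metric $g^P$. We identify the frame bundles of two metrics by polar decomposition. The identification commutes with $\fSO(n)$ and with all common isometries, and it is bounded with its derivatives if each metric is so with respect to the other.

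Suppose that a torus $\fT$, with Lie algebra $\gt$, acts isometrically. It acts freely on $P$, and we obtain a principal bundle $\pi\colon P\to Y\coloneqq P/\fT$ with
$$
g^P=\pi^*h+\gamma(\theta,\theta)\,\,.
$$
Here $h$ is a metric on $Y$, $\gamma$ is a family of inner products on $\gt$ parametrized by $Y$, and $\theta$ is a connection, with curvature $F$. We set
$$
\|X\|\coloneqq\max_M|X|_g\quad\text{for }X\in\gt\,\,,
$$
and we denote by $Q$ the dual norm on $\gt^*$. The {\it size} $r$ and the {\it volume} $V$ of $\fT$ are its diameter and its volume with respect to $\|\cdot\|$.

Let $g$ vary in a regular family. The lift $\tilde X$ of a Killing field to $P$ has components $(X,\nabla X)$, and $\nabla^2X=\Rm*X$. Hence $|\nabla^l\tilde X|\leq C_l|\tilde X|$ pointwise. So the values of $|\tilde X|$ at any two points are comparable, the orbits in $P$ have intrinsic diameter $\asymp r$, and the quotients $(Y,h)$ form a regular family. Using also $\int|\nabla X|^2=\int\Ric(X,X)$, we get
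\begin{equation}\label{eq:norms}
|\tilde X|^2\asymp\frac1{\vol(M)}\int_M|X|^2\asymp\|X\|^2\,\,,\qquad
\|\xi\circ\theta\|_{C^l}\leq C_l\,Q(\xi)\,\,,\qquad \vol(M)\asymp V\vol(Y)
\end{equation}
for all $X\in\gt$ and $\xi\in\gt^*$.

Since $H^1(P)=0$, we have $H^1(Y)=0$, and $\xi\mapsto[\xi\circ F]$ embeds $\gt^*$ into $H^2(Y)$. Neither the space $H^2(Y)$ nor this embedding depends on the $\fT$-invariant metric.

\begin{definition}
The {\it period norm} $N$ on $H^2(Y)\supset\gt^*$ is the $L^2$-norm of the $h$-harmonic representative.
\end{definition}

By \eqref{eq:norms}, $N\leq CQ$ on $\gt^*$. If $\vol(Y)$ is bounded away from zero, then Hodge theory on $Y$ is uniform, by compactness. Thus a harmonic $2$-form $\omega$, and the coexact primitive $\beta$ of an exact $2$-form, satisfy
\begin{equation}\label{eq:hodge}
\|\omega\|_{C^l}\leq C_l\,N([\omega])\,\,,\qquad \|\beta\|_{C^l}\leq C_l\|\dd\beta\|_{C^l}\,\,.
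\end{equation}
The form $\omega$ is $\fSO(n)$-invariant, and so is $\beta$ if $\dd\beta$ is. Finally, any $\fSO(n)$-invariant $1$-form $\vartheta$ on $P$ satisfies
\begin{equation}\label{eq:vertical}
\vartheta([A^*,B^*])=\dd\vartheta(A^*,B^*)
\end{equation}
for the action fields of $A,B\in\so(n)$. As $[\so(n),\so(n)]=\so(n)$, this expresses the restriction of $\vartheta$ to the fibers of $p$ in terms of $\dd\vartheta$.

\subsection{Invariant models}\hfill\par

We use the theory of collapse with bounded curvature in the following form.

\begin{theorem}[\cite{Fu,CFG,Ro}]\label{thm:CFG}
Let $g_i$ be a regular sequence of $\fG$-invariant metrics on the simply connected manifold $M$, whose frame bundles converge to $Y_\infty$ in the Gromov-Hausdorff topology. Then $Y_\infty$ is a Riemannian manifold. For large $i$ there are tori $\fT_i$ of dimension $\dim P-\dim Y_\infty$ acting on $M$, and $\fG{\times}\fT_i$-invariant metrics $\hat g_i$, such that the size of $\fT_i$ tends to zero and $\|\hat g_i-g_i\|_{C^l}\to0$ for every $l$.
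\end{theorem}

Indeed, \cite[Thm.\ 2.6 and Sects.\ 3--4]{CFG} provide fibrations $P\to Y_\infty$ by small nilmanifolds, together with the averaged metrics. The construction is equivariant for $\fK$, which acts on $Y_\infty$ by \cite{MRW}. As $M$ is simply connected, the fibers are the orbits of a torus action which descends to $M$ (see \cite{Ro} and \cite[Sect.\ 1]{PT}).

The flow improves such an approximate symmetry.

\begin{lemma}\label{lem:step}
There are constants $\e_0,B_l>0$, with $B_0\e_0\leq\frac12$, for which the following holds. Let $\s\geq1$, and let $\hat g$ be a $\fG{\times}\fT$-invariant metric for which $\fT$ has size $r$ and $\e\coloneqq\|\hat g-g_\s\|_{C^3}\leq\e_0$. Then the normalized flow with value $\hat g$ at time $\s$ exists on $[\s-1,\s]$, and up to diffeomorphisms it stays $C\e$-close in $C^2$ to the given solution. If $\hat g'$ is its value at $\s-1$, then there are a $\fG{\times}\fT$-invariant metric $\hat g''$ and a $\fG$-equivariant diffeomorphism $\varphi$ such that, for all $l$,
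$$
\|\hat g'-\varphi^*g_{\s-1}\|_{C^l}+\|\hat g''-\hat g'\|_{C^l}\leq B_l\,\e\,\,,\qquad \|\hat g''-\varphi^*g_{\s-1}\|_{C^l}\leq B_l\,r\,\e\,\,.
$$
\end{lemma}

\begin{proof}
Solve the Ricci-DeTurck flow from $\hat g$, with the given solution as background. The difference of the two solves a uniformly parabolic quasilinear system. By the Schauder estimates it exists on the whole interval, it is $O(\e)$ in $C^{2,\alpha}$, and at the final time it is $O(\e)$ in every $C^l$. Undoing the gauge gives the flow of $\hat g$, which is $\fG{\times}\fT$-invariant by uniqueness, and a diffeomorphism $\varphi$ such that $w\coloneqq\varphi^*g_{\s-1}-\hat g'$ is $O(\e)$ in every $C^l$.

Let $\bar w$ be the $\fT$-average of $w$ and put $\hat g''\coloneqq\hat g'+\bar w$. Every element of $\fT$ is $\exp X$ for a $\hat g'$-Killing field with $\|X\|_{C^l}\leq C_lr$. Hence $\|w-\bar w\|_{C^l}\leq C_l\,r\|w\|_{C^{l+1}}$.
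\end{proof}

Let $\cY$ be the set of those Gromov-Hausdorff limit points of $(P,g_\s^P)$, as $\s\to\infty$, which have the least possible dimension. Write this dimension as $\dim P-d$, and let $\rho(\s)$ be the Gromov-Hausdorff distance from $(P,g^P_\s)$ to $\cY$. Frame bundles at times differing by a bounded amount are uniformly bi-Lipschitz, so their limits have the same dimension. In particular, $\liminf\rho(j)=0$ along the integers.

\begin{definition}
An {\it $\e$-model at time $\s$} is a pair $(\fT,\hat g)$, where $\dim\fT=d$ and $\hat g$ is $\fG{\times}\fT$-invariant, such that $\|\hat g-\varphi^*g_\s\|_{C^l}\leq B_l\e$ for all $l$ and some $\fG$-equivariant diffeomorphism $\varphi$. For small $\e$, its {\it successor} is the pair $(\fT,\hat g'')$ given by Lemma \ref{lem:step}.
\end{definition}

The successor of an $\e$-model of size $r$ is a $B_3r\e$-model at time $\s-1$, of size $\asymp r$.

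\begin{lemma}\label{lem:models}
There are $\delta_0,v>0$ with the following properties.
\begin{itemize}
\item[i)] Every $\delta_0$-model of size at most $\delta_0$, at a time $\s\geq1/\delta_0$, has $\vol(Y)\geq v$.
\item[ii)] For every $\delta>0$ there is $\eta>0$ such that, if $\s\geq1/\eta$ and $\rho(\s)\leq\eta$, then there is a $\delta$-model at time $\s$ of size at most $\delta$.
\item[iii)] For every $\delta>0$ there is $\eta>0$ such that, if $\s\geq1/\eta$ and $\rho(\s)\leq\eta$, then every $\eta$-model at time $\s$ of size at most $\delta_0$ has size at most $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
If i) fails, there are models at times $\s_i\to\infty$ whose errors, sizes and volumes $\vol(Y_i)$ tend to zero. The $Y_i$ have bounded curvature, so they subconverge to a space of dimension less than $\dim P-d$. This space is also a limit of $(P,g^P_{\s_i})$, against the definition of $d$.

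Consider a sequence $\s_i$ along which the frame bundles converge to a member of $\cY$. Theorem \ref{thm:CFG} at the times $\s_i+1$, followed by Lemma \ref{lem:step}, gives models at the times $\s_i$ whose errors and sizes tend to zero. By i), the members of $\cY$ therefore form a regular family with volumes at least $v$. Hence $\cY$ is compact, and ii) follows.

For iii), take models of size at most $\delta_0$, at times $\s_i\to\infty$, with errors tending to zero and $\rho(\s_i)\to0$. The tori subconverge to a group of isometries of a member of $\cY$, with orbits of diameter at most $C\delta_0$. After decreasing $\delta_0$, this group is trivial by Lemma \ref{lem:compact}. So any two points of a $\fT$-orbit in $P$ are joined by a curve $c$ of length $o(1)$. By i), the injectivity radius of $Y$ is bounded below, so the loop $\pi\circ c$ bounds a disk $\Sigma$ of area $o(1)$. The two points differ by $\exp X$, where $X=\int_c\theta-\int_\Sigma F$, and $\|X\|=o(1)$ by \eqref{eq:norms}. Thus the sizes tend to zero.
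\end{proof}

\section{The period norm and the entropy}\label{sect:period}

\subsection{The growth of the torus}\hfill\par

A {\it chain} is a sequence $\hat g_a,\hat g_{a+1},\dots,\hat g_b$ of $\fG{\times}\fT$-invariant metrics with the following property. The normalized flow with value $\hat g_j$ at time $j$ exists on $[j-1,j]$, and for all $l$ it ends within $C^l$-distance $B_l\e_j$ of $\hat g_{j-1}$, where $\sum_j\e_j\leq\e_0$. A family of chains is {\it uniform} if all these flows form a regular family and the volumes of the quotients $Y$ are bounded away from zero. We denote by $\|\cdot\|_j$, $Q_j$, $N_j$ the norms defined by $\hat g_j$.

The next estimate is the heart of the paper.

\begin{prop}\label{prop:twoscale}
Suppose that $N_i\leq Ce^{|i-j|/4}N_j$ for all $i,j$ along a uniform family of chains. Then
\begin{equation}\label{eq:twoscale}
Q_j\asymp e^{\frac{j-b}2}Q_b+N_j\quad\text{on $\gt^*$, for all $a\leq j\leq b$}\,\,.
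\end{equation}
\end{prop}

\begin{proof}
Along a Ricci flow, a Killing field satisfies
\begin{equation}\label{eq:killing}
(\partial_t-\Delta)|X|^2=-2|\nabla X|^2\,\,.
\end{equation}
By the maximum principle, $\|X\|_{j-1}\leq(1+C\e_j)e^{1/2}\|X\|_j$. Hence $e^{(j-b)/2}Q_b\leq CQ_j$. Since also $N_j\leq CQ_j$, one half of \eqref{eq:twoscale} follows.

For the other half, fix $\xi\in\gt^*$ and let $\omega_j$ be the harmonic representative of its class at time $j$. Call a $1$-form $\vartheta$ on $P$ {\it admissible at time $j$} if it is $\fT{\times}\fSO(n)$-invariant and
$$
\vartheta(\tilde X)=\xi(X)\ \text{ for all }X\in\gt\,\,,\qquad \dd\vartheta=\pi^*\omega_j\,\,.
$$
Let $m_j$ be the infimum of $\max_P|\vartheta|$ over these forms. By \eqref{eq:norms}, $Q_j(\xi)\leq Cm_j$. On the other hand, $\xi\circ\theta+\pi^*\beta$ is admissible if $\beta$ is the coexact primitive of $\omega_j-\xi\circ F$. So \eqref{eq:norms} and \eqref{eq:hodge} give $m_j\asymp Q_j(\xi)$. We claim that
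\begin{equation}\label{eq:recursion}
m_{j-1}\leq(1+C\e_j)e^{-1/2}m_j+CN_j(\xi)\,\,.
\end{equation}

Let $\vartheta$ be admissible at time $j$. Write $\vartheta=p^*\alpha+\vartheta^v$, where $\alpha$ is a $\fT$-invariant $1$-form on $M$ and $\vartheta^v$ vanishes on the Levi-Civita horizontal distribution. By \eqref{eq:vertical} and \eqref{eq:hodge}, $\|\vartheta^v\|_{C^2}\leq CN_j(\xi)$. Therefore
$$
\max|\alpha|\leq\max|\vartheta|\,\,,\qquad\|\dd\alpha\|_{C^1}\leq CN_j(\xi)\,\,.
$$
Let $\hat g(t)$, $t\in[-1,-e^{-1}]$, be the Ricci flow starting from $\hat g_j$. The normalized flow then ends at $e\,\hat g(-e^{-1})$. Solve $\partial_tu=\Delta u-\dd^*\alpha$ with $u(-1)=0$. The function $u$ is $\fT$-invariant, and $\alpha_t\coloneqq\alpha+\dd u$ satisfies
$$
\partial_t\alpha_t=-\dd\dd^*\alpha_t=\Delta\alpha_t-\Ric(\alpha_t)+\dd^*\dd\alpha\,\,,\qquad
(\partial_t-\Delta)|\alpha_t|^2\leq2|\alpha_t||\dd^*\dd\alpha|\leq CN_j(\xi)|\alpha_t|\,\,.
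$$
By the maximum principle, $|\alpha_t|_{\hat g(t)}\leq\max|\vartheta|+CN_j(\xi)$.

Now identify the frame bundles of $\hat g_j$ and $\hat g_{j-1}$, and let $\beta$ be the coexact primitive of $\omega_{j-1}-\omega_j$. Then $|\beta|\leq CN_j(\xi)$ by \eqref{eq:hodge}. At $t=-e^{-1}$, the form
$$
\vartheta+p^*\dd u+\pi^*\beta=p^*\alpha_t+\vartheta^v+\pi^*\beta
$$
is admissible at time $j-1$. Rescaling the metric by $e$ multiplies $|\alpha_t|$ by $e^{-1/2}$, and passing to $\hat g_{j-1}$ costs a factor $1+C\e_j$. This proves \eqref{eq:recursion}. By iteration,
$$
m_j\leq Ce^{\frac{j-b}2}m_b+C\sum_{i>j}e^{\frac{j-i}2}N_i(\xi)\leq Ce^{\frac{j-b}2}m_b+CN_j(\xi)\,\,,
$$
which completes the proof.
\end{proof}

\subsection{The transverse dissipation}\hfill\par

Consider a regular family of $\fT$-invariant normalized flows, each defined on an interval $[\s_0,\s_1]$, with $\vol(Y)$ bounded away from zero. Let $\dd\nu=(4\pi)^{-n/2}e^{-f}\dd\!\vol$ be the conjugate heat flow which starts at $\s_0$ from the normalized volume measure. It consists of $\fT$-invariant probability measures. By the parabolic Harnack inequality, the maximum principle and the diameter bound, the maximum and the minimum of the density are comparable at each time. Hence $f-\log\vol(M)$ is bounded, and by parabolic regularity so are all its derivatives. By \eqref{eq:norms} and \cite[Sect.\ 3]{Per}, the entropy $\cW=\int(\scal+|\nabla f|^2+f-n)\,\dd\nu$ satisfies
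\begin{equation}\label{eq:W}
\cW=\log V+O(1)\,\,,\qquad\frac{\dd\cW}{\dd\s}=-2\int\big|S-\tfrac12g\big|^2\dd\nu\,\,,\qquad S\coloneqq\Ric+\Hess f\,\,.
\end{equation}

Let $\ga\subset\gt$ be any subspace, of dimension $k$. Let $V_\ga(\s)$ be the volume, with respect to $\|\cdot\|_\s$, of a fixed parallelepiped spanning $\ga$. At each time choose an $L^2(\nu)$-orthonormal basis $X_1,\dots,X_k$ of $\ga$, and set
$$
\Pi\coloneqq\sum_aX_a^\flat\otimes X_a^\flat\,\,,\quad E\coloneqq S-\tfrac12(g-\Pi)\,\,,\quad
J\coloneqq\sum_a\int|\nabla X_a|^2\dd\nu\,\,,\quad\cD\coloneqq J+\int|E|^2\dd\nu\,\,.
$$

\begin{prop}\label{prop:entropy}
With $\ell\coloneqq\s_1-\s_0$, we have
\begin{equation}\label{eq:defect}
\int_{\s_0}^{\s_1}\cD\,\dd\s\leq C+C\Big|\log\frac{V(\s_0)}{V(\s_1)}-\frac{k\ell}2\Big|+C\Big|\log\frac{V_\ga(\s_0)}{V_\ga(\s_1)}-\frac{k\ell}2\Big|\,\,.
\end{equation}
The function $\cD$ is uniformly Lipschitz. Along any sequence with $\cD\to0$, the tensors $E$, $\nabla X_a$ and $g(X_a,X_b)-\delta_{ab}$ tend to zero in every $C^l$.
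\end{prop}

\begin{proof}
By \eqref{eq:killing}, every fixed $X\in\gt$ satisfies
$$
\frac{\dd}{\dd\s}\int|X|^2\dd\nu=-\int|X|^2\dd\nu+2\int|\nabla X|^2\dd\nu\,\,.
$$
Taking the determinant over $\ga$ and using \eqref{eq:norms}, we get
\begin{equation}\label{eq:J}
\int_{\s_0}^{\s_1}J\,\dd\s=\frac{k\ell}2-\log\frac{V_\ga(\s_0)}{V_\ga(\s_1)}+O(1)\,\,.
\end{equation}
Since $Xf=0$, we have $\frac12(\Delta-\nabla_{\nabla f})|X|^2=|\nabla X|^2-S(X,X)$, and so $\int\langle S,\Pi\rangle\,\dd\nu=J$. Let $\Gamma$ be the matrix $(g(X_a,X_b))$. Its mean is the identity $I$, and the $X_a$ are bounded by \eqref{eq:norms}. The Poincar\'e inequality is uniform under curvature and diameter bounds, so $\int|\Gamma-I|^2\dd\nu\leq CJ$. Expanding the square gives
$$
\big|S-\tfrac12g\big|^2=|E|^2-\langle S,\Pi\rangle+\tfrac14\big(k-|\Gamma-I|^2\big)\,\,.
$$
Therefore $2\int|E|^2\dd\nu\leq-\frac{\dd\cW}{\dd\s}-\frac k2+CJ$, and \eqref{eq:defect} follows from \eqref{eq:W} and \eqref{eq:J}.

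All the tensors involved have bounded derivatives in space and time, so $\cD$ is Lipschitz. By Bishop-Gromov, balls of a given radius have $\nu$-measure bounded below. Hence convergence to zero in $L^2(\nu)$ implies uniform convergence, and by interpolation convergence in every $C^l$.
\end{proof}

\subsection{Bounds for the period norm}\hfill\par

\begin{lemma}\label{lem:orb}
Let $Y$ be a closed $\fK$-manifold. There is a seminorm $|\cdot|_{\rm orb}$ on $H^2(Y)$, natural under equivariant diffeomorphisms, whose kernel is $H^2(Y/\fK)\subset H^2(Y)$.
\end{lemma}

\begin{proof}
Fix a bi-invariant metric on $\fK$ and give every orbit the induced normal metric. Let $|c|_{\rm orb}$ be the supremum, over all orbits, of the $L^2$-norm of the harmonic representative of the restriction of $c$. This number is constant along each of the finitely many components of the orbit type strata, so the supremum is finite.

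As $\fK$ is connected and semisimple, $H^q(B\fK)=0$ for $q=1,2,3$. Thus equivariant and ordinary cohomology agree in degree two, both for $Y$ and for its orbits. In the Leray spectral sequence of $E\fK\times_\fK Y\to Y/\fK$, the stalks $H^q(B\fK_y)$ vanish for odd $q$. This gives the exact sequence
\begin{equation}\label{eq:leray}
0\to H^2(Y/\fK)\to H^2_\fK(Y)\to\prod_yH^2(B\fK_y)\,\,,
\end{equation}
in which the last map is the restriction to the orbits.
\end{proof}

\begin{definition}\label{def:bounded}
The solution $g(t)$ has {\it bounded periods} if there are $\delta_1\in(0,\delta_0]$ and $C$ with the following property. Along every chain formed by iterated successors, all of which are $\delta_1$-models of size at most $\delta_1$ at times at least $1/\delta_1$, we have $N_i\leq CN_j$ for all $i,j$.
\end{definition}

\begin{prop}\label{prop:bounded}
Under each of the hypotheses of Theorem \ref{main-A}, $g(t)$ has bounded periods.
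\end{prop}

\begin{proof}
By Lemmas \ref{lem:compact} and \ref{lem:models}, each quotient $(Y,h)$ in question is equivariantly $2$-bi-Lipschitz diffeomorphic to one of finitely many Riemannian $\fK$-manifolds. Suppose that each of these has a norm on $H^2$ which is invariant under all equivariant diffeomorphisms. This norm is then constant along chains and uniformly equivalent to $N$, and we are done. Such a norm exists if $b_2(Y)\leq1$. By Lemma \ref{lem:orb}, it also exists if $Y/\fK=M/(\fG\times\fT)$ has trivial second cohomology. \smallskip

\noindent{\it Case c).} The space $M/(\fG\times\fT)$ has dimension at most one, so the second condition holds. \smallskip

\noindent{\it Case b).} Here $H^2(Y)=H^2_\fT(M)=\gt^*$, so we may assume $d\geq2$. The sequence \eqref{eq:leray}, for $\fT$ acting on $M$, shows that $H^2(M/\fT)$ is the annihilator of all the isotropy algebras. It vanishes if $\fT$ has a fixed point. Otherwise, Borel's formula \cite[Ch.\ XIII]{Bo} reads
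\begin{equation}\label{eq:borel}
n+1=\sum_{\fH}\big(\dim M^{\fH}+1\big)\,\,,
\end{equation}
where $\fH$ runs over the subtori of codimension one and $\dim\emptyset=-1$. No $\fH$ acts trivially, so at least two of them have fixed points. Their Lie algebras span $\gt$, and again $H^2(M/\fT)=0$. \smallskip

\noindent{\it Case a).} We construct a norm out of the limit space. Let $Y$ be a closed Riemannian $\fSO(n)$-manifold with trivial principal isotropy, as is the case for $P/\fT$, and let $Z\coloneqq Y/\fSO(n)$. Let $\fH$ be the isotropy group of a point, and $U$ the orthogonal complement of the fixed vectors in its slice. The tangent cone of $Z$ is the product of a Euclidean space with the cone $U/\fH$, which contains no line. So the link $S(U)/\fH$ is determined by the metric space $Z$. Let $Z_0\subset Z$ be the open set where the link is empty or a circle, and $Y_0$ its preimage. The set $Z_0$ is a topological manifold.

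If $\dim U\geq3$, the link is connected and has $H^1=0$, because $S(U)$ is simply connected. If $\dim U\in\{1,2\}$, it is a point, an interval or a circle, and in the last case $\fH$ is finite. We draw two conclusions. First, the isotropy groups in $Y_0$ are finite, so $H^2(Y_0)=H^2(Z_0)$. Second, removing the other strata one at a time gives $H^2(Z,Z_0)=0$, so $H^2(Z)\to H^2(Z_0)$ is injective.

Let $\bar Z$ be the limit of $(M,g_\s)$. Join consecutive members of a chain by the normalized flow, followed by a line segment. This gives a continuous path of $\fT$-invariant metrics, lying in a regular family and with $\vol(Y)$ bounded below. If $\delta_1$ is small, then $M/\fT$ is as close as we like to $\bar Z$ along the whole path. By Lemma \ref{lem:compact}, $\bar Z$ is an orbit space of the above kind. By the same lemma, each metric of the path admits a homeomorphism $\chi\colon M/\fT\to\bar Z$ which maps $(M/\fT)_0$ onto $\bar Z_0$, and whose distortion tends to zero with $\delta_1$.

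A homeomorphism of $(\bar Z,\bar Z_0)$ with small distortion is uniformly close to an isometry. The two maps agree on $H_2(\bar Z_0)$, because this finite-dimensional space is carried by a compact set, on which close maps into $\bar Z_0$ are homotopic. Fix a norm $|\cdot|$ on $H^2(\bar Z_0)$ which is invariant under the compact group $\Isom(\bar Z)$, and set
$$
N'(c)\coloneqq|c|_{\rm orb}+\big|(\chi^{-1})^*(c|_{Y_0})\big|\,\,,\qquad c\in H^2(Y)\,\,.
$$
This is a norm, by Lemma \ref{lem:orb} and the injectivity above. For small $\delta_1$ it does not depend on the choice of $\chi$. It is therefore locally constant along the path, hence constant along the chain. Finally, $N'\asymp N$. Indeed, along a sequence converging as in Lemma \ref{lem:compact}, we can take for $\chi$ the maps induced by the equivariant diffeomorphisms, and then both $N$ and $N'$ converge to norms.
\end{proof}

\section{Proof of Theorem \ref{main-A}}\label{sect:A}

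By Proposition \ref{prop:bounded}, it suffices to prove i), ii) and iii) for any solution with bounded periods. This is our only assumption in this section.

\subsection{The collapsing torus}\hfill\par

\begin{prop}\label{prop:torus}
There is a $d$-dimensional torus of isometries whose size with respect to $g_\s$ tends to zero as $\s\to\infty$.
\end{prop}

\begin{proof}
Fix $\delta\leq\delta_1$ so small that $B_3\delta\leq\frac12$, and that a size at most $2\delta$ cannot grow beyond $\delta_0$ in one unit step, in either direction. Let $\eta_1\leq\delta$ be given by Lemma \ref{lem:models} iii), and so small that $2B_3\eta_1\leq\e_0$. Let $\eta_0\leq\eta_1$ be given by Lemma \ref{lem:models} ii), applied with $\eta_1$ in place of $\delta$.

Suppose that $1/\eta_0\leq a\leq b$ are integers, and that $\rho(j)\leq\eta_0$ for all integers $j\in[a,b]$. Start from an $\eta_1$-model of size at most $\eta_1$ at time $b$ and take successors. By induction, using Lemma \ref{lem:models} iii) at each step, we obtain a chain on $[a,b]$ whose $j$-th member is a $2^{j-b}\eta_1$-model of size at most $\delta$. These chains form a uniform family. As the periods are bounded, Proposition \ref{prop:twoscale} gives $Q_a\leq C(Q_b+N_b)\leq CQ_b$. Hence the sizes at the two ends satisfy
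\begin{equation}\label{eq:sizes}
r_b\leq Cr_a\,\,.
\end{equation}

We claim that $\rho(j)\to0$. If not, we may assume that $\eta_0<\limsup\rho(j)$. Then there are intervals $[a_i,b_i]$ as above with $a_i\to\infty$, $\rho(a_i)\to0$ and $\rho(b_i+1)>\eta_0$. The limits of the frame bundles at the times $b_i+1$ do not lie in $\cY$, so their dimension exceeds $\dim P-d$. It follows that $b_i-a_i\to\infty$. The errors at the times $a_i$ thus tend to zero, and Lemma \ref{lem:models} iii) gives $r_{a_i}\to0$. By \eqref{eq:sizes}, $r_{b_i}\to0$. So the frame bundles of the models at the times $b_i$ subconverge to a space of dimension $\dim P-d$. They are uniformly bi-Lipschitz to $(P,g^P_{b_i+1})$, which is a contradiction.

We can now fix a large $a$ and let $b\to\infty$. After pulling back by diffeomorphisms, we obtain metrics which converge smoothly to $g_a$, each invariant under a $d$-dimensional torus of size at most $\delta$. By Ebin's theorem, $g_a$ is itself invariant under a $d$-dimensional torus $\fT$ of size at most $2\delta$. Hence $\fT$ preserves every $g_\s$.

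This torus commutes with $\fG$ if $\delta$ was chosen small enough. Indeed, its integer lattice is generated by fields with $\|X\|\leq4\delta$. On the Lie algebra of $\Isom(g_a)$, the operator $\operatorname{ad}X$ has norm at most $C\delta$ and eigenvalues in $2\pi\sqrt{-1}\,\mathbb{Z}$, so it vanishes.

Thus $(\fT,g_j)$ is a $0$-model for all $j$. By induction on $j$ and Lemma \ref{lem:models} iii), its size is at most $\delta$ for all $j\geq a$. Since $\rho(j)\to0$, the same lemma shows that the size tends to zero.
\end{proof}

\subsection{The volume growth}\hfill\par

Let $\fT$ be as in Proposition \ref{prop:torus}. For large $j$ the metrics $g_j$ form a uniform family of chains with $\e_j=0$, and the period norms are uniformly equivalent to a fixed norm $|\cdot|$ on $\gt^*$. By \eqref{eq:killing}, the norms $e^{-b/2}Q_b$ decrease to a seminorm $q$ as $b\to\infty$. Letting $b\to\infty$ in \eqref{eq:twoscale}, we get
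\begin{equation}\label{eq:Q}
Q_\s\asymp e^{\s/2}q+|\cdot|\,\,.
\end{equation}
Let $\ga\subset\gt$ be the annihilator of $\ker q$, and $k\coloneqq\dim\ga$. By duality, \eqref{eq:Q} gives
\begin{equation}\label{eq:V}
V(\s)\asymp e^{-k\s/2}\,\,,\qquad\|X\|_\s\asymp e^{-\s/2}\|X\|_0\ \text{ for }X\in\ga\,\,.
\end{equation}
Together with \eqref{eq:norms}, the first relation proves ii).

The subgroup $\exp\ga$ is dense in $\fT$. Otherwise some non-zero integral $\xi\in\gt^*$ vanishes on $\ga$. Then $Q_\s(\xi)$ is bounded by \eqref{eq:Q}, whereas the size of $\fT$ is at least $1/(2Q_\s(\xi))$ and tends to zero.

By \eqref{eq:V}, the right hand side of \eqref{eq:defect} stays bounded as $\s_1\to\infty$. So the Lipschitz function $\cD$ is integrable, and it tends to zero. By Proposition \ref{prop:entropy},
\begin{equation}\label{eq:asympt}
E\to0\,\,,\qquad\nabla X_a\to0\,\,,\qquad g_\s(X_a,X_b)\to\delta_{ab}
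\end{equation}
in every $C^l$. In particular $\ga$ acts locally freely, and $(\fT,\ga)$ is a toral foliation. The inner products $e^\s\int g_\s|_\ga\,\dd\nu$ are non-decreasing by \eqref{eq:killing} and bounded by \eqref{eq:V}, so they converge. With \eqref{eq:asympt} and Proposition \ref{prop:torus}, this proves i).

\subsection{The convergence to transverse shrinkers}\hfill\par

Let $\s_i\to\infty$, and denote by $P_i,h_i,\gamma_i,\theta_i$ the data of $g_{\s_i}$. By Lemma \ref{lem:compact}, after passing to a subsequence we can identify the quotients $P_i/\fT$ with one $\fSO(n)$-manifold $Y$, in such a way that $h_i\to h$ smoothly. The periods are bounded, so the characteristic classes of the principal $\fT$-bundles $P_i\to Y$ take finitely many values. We may therefore assume that there are bundle isomorphisms $\Psi_i\colon P_1\to P_i$. Since $H^1(Y)=0$, a gauge transformation makes $\beta_i\coloneqq\Psi_i^*\theta_i-\theta_1$ coexact with respect to $h$.

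The form $\beta_i$ is $\fSO(n)$-invariant, because $\dd\beta_i$ is. We now have two actions of $\fSO(n)$ on $P_1$, its own and the one pulled back by $\Psi_i$. They cover the same action on $Y$ and preserve the connection $\theta_1+\beta_i$. By \eqref{eq:vertical} they coincide. Hence $\Psi_i$ descends to a $\fT$-equivariant diffeomorphism $\Phi_i$ of $M$.

The part of $g^P_{\s_i}$ transverse to $\ga$ is
\begin{equation}\label{eq:transP}
\pi^*h_i+\gamma_i'(\theta_i',\theta_i')\,\,,
\end{equation}
where $\theta_i'$ is $\theta_i$ modulo $\ga$, and $\gamma_i'$ is the quotient inner product on $\gt/\ga$. By \eqref{eq:Q}, $Q_\s\asymp|\cdot|$ on $(\gt/\ga)^*=\ker q$. Hence $\gamma_i'$ and its inverse are bounded with all derivatives. By \eqref{eq:norms} and \eqref{eq:hodge}, so is $\xi\circ\beta_i$ for each $\xi\in\ker q$. The pull-backs of \eqref{eq:transP} by $\Psi_i$ therefore subconverge smoothly to a transverse metric on $P_1$.

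The tensor $g_{\s_i}^\perp$ is obtained from \eqref{eq:transP} by minimizing over all lifts of a vector. The restriction of \eqref{eq:transP} to the fibers of $p$ tends to the standard metric, because $\nabla X_a\to0$. So $\Phi_i^*g_{\s_i}^\perp$ subconverges smoothly to a transverse metric $\bar g$ on $M$. The functions $f-\log\vol(M)$ are bounded in every $C^l$ as functions on $Y$, and they subconverge to a $\fT$-invariant function $\bar f$.

By \eqref{eq:asympt}, the O'Neill tensors of the foliation tend to zero with their derivatives. So the transverse Ricci tensor differs by $o(1)$ from the Ricci tensor of $g_{\s_i}$ on vectors orthogonal to $\ga$. On such vectors $\Pi$ vanishes, and $E\to0$ gives $\Ric(\bar g)+\Hess\bar f=\frac12\bar g$. This proves iii), and completes the proof of Theorem \ref{main-A}.

\section{Proofs of Theorem \ref{main-B} and Corollary \ref{main-C}}\label{sect:B}

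\subsection{The reduced flow}\hfill\par

Let $\bar g$ be a transverse shrinker for $(\fT,\ga)$, with potential $\bar f$. A tensor is {\it basic} if it is a $\fT$-invariant section of a tensor bundle of the normal bundle of the foliation. In this section we decompose $\fT$-invariant metrics on $M$ itself, as
$$
g=h+\gamma(\theta,\theta)\,\,.
$$
Here $h=g^\perp$, $\gamma$ is a basic function with values in the inner products on $\ga$, and $\theta$ is an invariant $\ga$-valued $1$-form with $\theta(X)=X$ for $X\in\ga$. The form $F=\dd\theta$ is basic.

The leaves are totally geodesic for the metric $\bar g+\gamma_0(\theta,\theta)$. It follows that integration by parts holds for transverse operators. It also follows that the transverse rough Laplacian on basic tensors is the restriction of an elliptic, $\fT$-equivariant rough Laplacian on $M$. So the Schauder, Fredholm and spectral theories apply to basic tensors. In particular, by Hodge theory with weight $e^{-\bar f}$, we can add a basic form to $\theta$ and obtain $\theta_0$ such that $F_0=\dd\theta_0$ satisfies
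\begin{equation}\label{eq:harm}
\dd^*F_0+\iota_{\nabla\bar f}F_0=0\,\,.
\end{equation}

By the local computation in \cite[Sect.\ 4]{Lo}, the Ricci flow is equivalent, up to the flow of the invariant field $\nabla\log\sqrt{\det\gamma}$, to the system
\begin{equation}\label{eq:KK}
\begin{aligned}
\partial_t\gamma_{ab}&=\Delta\gamma_{ab}-\gamma^{cd}\nabla^i\gamma_{ac}\nabla_i\gamma_{db}-\tfrac12\gamma_{ac}\gamma_{bd}\,h^{il}h^{jm}F^c_{ij}F^d_{lm}\,\,,\\
\partial_t\theta^a_i&=-(\dd^*F^a)_i-\gamma^{ab}\nabla^j\gamma_{bc}F^c_{ij}\,\,,\\
\partial_th_{ij}&=-2\Ric(h)_{ij}+\tfrac12\gamma^{ab}\gamma^{cd}\nabla_i\gamma_{bc}\nabla_j\gamma_{da}+\gamma_{ab}\,h^{lm}F^a_{il}F^b_{jm}\,\,,
\end{aligned}
\end{equation}
where all operators refer to $h$. We rescale only the transverse part, by setting
$$
\e\coloneqq|t|^{-1}\,\,,\qquad\tilde h\coloneqq\e h\,\,,\qquad\partial_s\coloneqq|t|\,\partial_t\,\,.
$$
Then $(\gamma,\theta,\tilde h)$ satisfies \eqref{eq:KK} with $\partial_s$ in place of $\partial_t$, with two changes. The two terms quadratic in $F$ are multiplied by $\e$, and the last equation acquires the term $+\tilde h$. This system extends smoothly to $\e=0$.

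To fix the gauge, let $W$ be the transverse DeTurck field of $\tilde h$ with respect to $\bar g$, and let $U\coloneqq W-\nabla^{\bar g}\bar f$. Add to the three equations the terms
$$
U(\gamma)\,\,,\qquad\iota_UF-\dd\dd^*(\theta-\theta_0)\,\,,\qquad\mathcal{L}_U\tilde h\,\,.
$$
This amounts to adding the Lie derivative along an invariant vector field, namely the horizontal lift of $U$ plus the vertical field $-\dd^*(\theta-\theta_0)$. By the soliton equation and \eqref{eq:harm}, the triple $(\gamma_0,\theta_0,\bar g)$ is now stationary for $\e=0$. In terms of the basic tensor $w\coloneqq(\gamma-\gamma_0,\theta-\theta_0,\tilde h-\bar g)$, the system reads
\begin{equation}\label{eq:system}
\partial_sw=\mathcal{R}(w,\e)\,\,,\qquad\e=\lambda e^s\,\,,\qquad s\leq0\,\,,
\end{equation}
where $\lambda>0$ is a constant and $\mathcal{R}$ is a smooth quasilinear operator of second order with $\mathcal{R}(0,0)=0$. Its linearization $L$ in $w$ at $(0,0)$ is the transverse rough Laplacian plus terms of lower order.

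\subsection{The existence theorem}\hfill\par

\begin{proof}[Proof of Theorem \ref{main-B}]
The operator $L$ generates an analytic semigroup and has compact resolvent. Choose $\kappa\in(0,1)$ which is not the real part of an eigenvalue. Let $\mathrm{pr}_+$ be the spectral projection for the finitely many eigenvalues with real part greater than $\kappa$, and $\mathrm{pr}_-\coloneqq1-\mathrm{pr}_+$. For $m=0,2$, let $\cE^m$ be the space of basic triples on $M\times(-\infty,0]$ with finite weighted parabolic H\"older norm
$$
\sup_{s\leq0}e^{-\kappa s}\|w\|_{C^{m+\alpha,(m+\alpha)/2}(M\times[s-1,s])}\,\,.
$$
By the spectral gap at $\kappa$ and the Schauder estimates, the formula
$$
\phi\mapsto\int_{-\infty}^se^{(s-\tau)L}\mathrm{pr}_-\phi(\tau)\,\dd\tau-\int_s^0e^{(s-\tau)L}\mathrm{pr}_+\phi(\tau)\,\dd\tau
$$
defines a bounded right inverse of $\partial_s-L\colon\cE^2\to\cE^0$. Since $0<\kappa<1$, the map $(w,\lambda)\mapsto\partial_sw-\mathcal{R}(w,\lambda e^s)$ is $C^1$ from a neighborhood of the origin in $\cE^2\times\bR$ to $\cE^0$. By the implicit function theorem, \eqref{eq:system} has a small solution $w\in\cE^2$ for every small $\lambda>0$. By parabolic regularity, $w=O(e^{\kappa s})$ in every $C^l$.

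Undoing the gauge, we obtain a $\fT$-invariant Ricci flow $g(t)$ for $t\leq-1/\lambda$. Up to equivariant diffeomorphisms,
$$
|t|^{-1}g(t)=\tilde h+\e\,\gamma(\theta,\theta)\,\,,\qquad(\gamma,\theta,\tilde h)\to(\gamma_0,\theta_0,\bar g)\,\,.
$$
By O'Neill's formulas, the curvature of this metric is controlled by $\Rm(\tilde h)$, $\gamma^{-1}\nabla\gamma$, $\gamma^{-1}\nabla^2\gamma$, $\sqrt\e F$ and $\sqrt\e\,\nabla F$. These are bounded, so $g(t)$ is of Type I. The norms $\|\cdot\|$ of the rescaled metrics are bounded on $\gt$ and tend to zero on $\ga$. As $\exp\ga$ is dense, the size of $\fT$ tends to zero. The quotient distances on $M/\fT$ are determined by $\tilde h$ and converge to that of $\bar g$. This gives the Gromov-Hausdorff convergence.
\end{proof}

\begin{rem}
The choice of $\gamma_0$ gives $\frac{k(k+1)}2$ parameters, one of which is absorbed by parabolic rescaling when $k\geq1$. The kernel of $\partial_s-L$ in $\cE^2$ gives further ones, which play the role of the coindex in \cite[Thm.\ A]{PS}. We do not discuss which of the resulting solutions are isometric.
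\end{rem}

\begin{proof}[Proof of Corollary \ref{main-C}]
By i) and iii) of Theorem \ref{main-A}, the limit of a convergent solution is the base of a transverse shrinker. Theorem \ref{main-B} gives the converse, and a) follows. On a sphere, some $\fT$-orbit has dimension at most one, by \eqref{eq:borel}. Hence $k\leq1$ in Theorem \ref{main-A}, and $k=1$ if the solution is collapsed. This proves b).
\end{proof}

\section{Proof of Theorem \ref{main-D}}\label{sect:D}

\subsection{Subexponential growth of the periods}\hfill\par

By Lemma \ref{lem:models}, there are models $(\fT_i,\hat g_i)$ at times $\s_i\to\infty$ whose errors and sizes tend to zero. For each fixed $\ell$, repeated use of Lemma \ref{lem:step} shows that the normalized flow of $\hat g_i$ exists on $[\s_i-\ell,\s_i]$ for large $i$. On this interval it is $o(1)$-close to the given solution in every $C^l$, up to $\fG$-equivariant diffeomorphisms, and the size of $\fT_i$ is $o(1)$. By a diagonal argument, the same holds with integers $\ell_i\to\infty$ in place of $\ell$, where $\s_i-\ell_i\to\infty$. We translate these intervals to $[0,\ell_i]$. By Lemma \ref{lem:models} i), the integer time slices form a uniform family of chains.

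By Lemma \ref{lem:compact}, after passing to a subsequence the quotients $P/\fT_i$ at time $0$ converge to a Riemannian $\fK$-manifold $Y$. The space $Z\coloneqq Y/\fK$ is a limit point of $(M/\fG,g_\s)$, and it is homeomorphic to $M/(\fG\times\fT_i)$. Assume that no homeomorphism of $Z$ has an eigenvalue of modulus greater than one on $H^2(Z)$. We show that $g(t)$ has an asymptotic soliton.

By Lemma \ref{lem:orb}, equivariant diffeomorphisms of $Y$ preserve a norm on $H^2(Y)/H^2(Z)$. So all of them have spectral radius at most one on $H^2(Y)$. By Lemma \ref{lem:compact}, at each integer time $j$ there is an equivariant, uniformly bi-Lipschitz diffeomorphism $\psi_j\colon Y\to P/\fT_i$. The maps $\psi_{j\pm1}^{-1}\psi_j$ act on $H^2(Y)$ by bounded integer matrices, which therefore lie in a finite set independent of $i$ and $j$.

The theorem of Berger and Wang \cite{BW} says that the joint spectral radius of a finite set of matrices is the supremum, over all products, of the $m$-th root of the spectral radius, where $m$ is the length of the product. In our case it is at most one. Hence, for every $\epsilon>0$, there is $C_\epsilon$ independent of $i$ such that
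\begin{equation}\label{eq:subexp}
N_j\leq C_\epsilon\,e^{\epsilon|j-j'|}N_{j'}\quad\text{for all }j,j'\,\,.
\end{equation}

\subsection{The asymptotic soliton}\hfill\par

We drop the index $i$. By \eqref{eq:subexp}, Proposition \ref{prop:twoscale} applies, and $N_\s=e^{o(\ell)}N_0$ uniformly on $[0,\ell]$. Choose a basis $\xi_1,\dots,\xi_d$ of $\gt^*$ which is orthonormal for $N_0$, and orthogonal for a Euclidean norm uniformly equivalent to $Q_\ell$. Define $s_a\in\bR$ by $Q_\ell(\xi_a)=e^{(\ell-s_a)/2}$. By \eqref{eq:twoscale}, the dual basis $U_1,\dots,U_d$ of $\gt$ satisfies
$$
\Big\|\sum_ac_aU_a\Big\|_\s=e^{o(\ell)}\max_a|c_a|\,e^{-\frac12\max\{\s-s_a,0\}}\,\,.
$$
There is an interval $I\subset[0,\ell]$ of length at least $\ell/(d+1)$ whose interior contains none of the $s_a$. Let $\ga$ be spanned by the $U_a$ with $s_a\leq\min I$. We may assume that $k=\dim\ga$ does not depend on $i$. Across $I$, both $\log V$ and $\log V_\ga$ decrease by $\frac k2|I|+o(\ell)$. So Proposition \ref{prop:entropy} gives
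$$
\int_I\cD\,\dd\s=o(|I|)\,\,.
$$
Hence $I$ contains subintervals, of lengths tending to infinity, over which the integral of $\cD$ tends to zero. As $\cD$ is Lipschitz, it tends to zero uniformly on them. Let $t_i$ be the original times corresponding to their midpoints.

By Proposition \ref{prop:entropy}, any local limit of $|\lambda t_i|^{-1}g(\lambda t_i)$ on a tangent ball carries parallel orthonormal fields $X_a=\nabla x_a$, $1\leq a\leq k$, and a function $f$ with $\Ric+\Hess f=\frac12(g-\sum_a\dd x_a^2)$. In other words,
$$
\Ric+\Hess\Big(f+\tfrac14\sum_ax_a^2\Big)=\tfrac12g\,\,,
$$
and $g(t)$ has an asymptotic soliton.

It remains to prove the last assertion of Theorem \ref{main-D}. If $b_2(Z)\leq1$, then homeomorphisms act on $H^2(Z)$ by $\pm1$. If $\dim Z\leq3$, then $Z\cong M/(\fG\times\fT)$ is a compact, simply connected manifold, possibly with boundary \cite[Ch.\ IV, Sect.\ 4]{Br}. In that case either $b_2(Z)\leq1$, or $H_2(Z)$ is generated by the boundary components, which homeomorphisms permute. In none of these cases is there an eigenvalue of modulus greater than one.

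\begin{thebibliography}{MRW}

\bibitem[BKN]{BKN} I. Bakas, S. Kong, L. Ni, {\it Ancient solutions of Ricci flow on spheres and generalized Hopf fibrations}, J. Reine Angew. Math. {\bf 663} (2012), 209--248.

\bibitem[BW]{BW} M. A. Berger, Y. Wang, {\it Bounded semigroups of matrices}, Linear Algebra Appl. {\bf 166} (1992), 21--27.

\bibitem[BLS]{BLS} C. B\"ohm, R. Lafuente, M. Simon, {\it Optimal curvature estimates for homogeneous Ricci flows}, Int. Math. Res. Not. (2019), 4431--4468.

\bibitem[Bo]{Bo} A. Borel, {\it Seminar on transformation groups}, Ann. of Math. Stud. {\bf 46}, Princeton University Press, 1960.

\bibitem[Br]{Br} G. E. Bredon, {\it Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CZ]{CZ} X. Cao, Q. S. Zhang, {\it The conjugate heat equation and ancient solutions of the Ricci flow}, Adv. Math. {\bf 228} (2011), 2891--2919.

\bibitem[CFG]{CFG} J. Cheeger, K. Fukaya, M. Gromov, {\it Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. {\bf 5} (1992), 327--372.

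\bibitem[Eb]{Eb} D. G. Ebin, {\it The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. {\bf 15} (1970), 11--40.

\bibitem[Fu]{Fu} K. Fukaya, {\it A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters}, J. Differential Geom. {\bf 28} (1988), 1--21.

\bibitem[Ha]{Ha} R. S. Hamilton, {\it The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem[IK]{IK} T. Ilmanen, D. Knopf, {\it A lower bound for the diameter of solutions to the Ricci flow with nonzero $H^1(M^n;\bR)$}, Math. Res. Lett. {\bf 10} (2003), 161--168.

\bibitem[Ko]{Ko} B. Kotschwar, {\it Backwards uniqueness for the Ricci flow}, Int. Math. Res. Not. (2010), 4064--4097.

\bibitem[KP]{KP} A. M. Krishnan, F. Pediconi, {\it On the long time behavior of ancient homogeneous Ricci flows}, arXiv:2602.15661.

\bibitem[KPS]{KPS} A. M. Krishnan, F. Pediconi, S. Sbiti, {\it Toral symmetries of collapsed ancient solutions to the homogeneous Ricci flow}, arXiv:2312.01469.

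\bibitem[Li]{Li} Y. Li, {\it Parametrization of ancient Ricci flows with smooth compact tangent shrinkers}, arXiv:2610.30939.

\bibitem[Lo]{Lo} J. Lott, {\it Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. {\bf 85} (2010), 485--534.

\bibitem[LW]{LW} P. Lu, Y. K. Wang, {\it Ancient Ricci flow solutions on bundles}, arXiv:1606.01112.

\bibitem[MRW]{MRW} M. Mazur, X. Rong, Y. Wang, {\it Margulis lemma for compact Lie groups}, Math. Z. {\bf 258} (2008), 395--406.

\bibitem[Na]{Na} A. Naber, {\it Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. {\bf 645} (2010), 125--153.

\bibitem[PS]{PS} F. Pediconi, S. Sbiti, {\it Collapsed ancient solutions of the Ricci flow on compact homogeneous spaces}, arXiv:2110.05818.

\bibitem[Pe]{Per} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

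\bibitem[PRT]{PRT} A. Petrunin, X. Rong, W. Tuschmann, {\it Collapsing vs.\ positive pinching}, Geom. Funct. Anal. {\bf 9} (1999), 699--735.

\bibitem[PT]{PT} A. Petrunin, W. Tuschmann, {\it Diffeomorphism finiteness, positive pinching, and second homotopy}, Geom. Funct. Anal. {\bf 9} (1999), 736--774.

\bibitem[Ro]{Ro} X. Rong, {\it On the fundamental groups of manifolds of positive sectional curvature}, Ann. of Math. {\bf 143} (1996), 397--411.

\end{thebibliography}

\end{document}
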